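\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\PP{{\mathbb P}}
\newcommand\CC{{\mathbb C}}
\newcommand\cA{{\mathscr A}}
\newcommand\cF{{\mathscr F}}
\newcommand\cJ{{\mathscr J}}
\newcommand\cM{{\mathscr M}}
\newcommand\cO{{\mathscr O}}
\newcommand\cQ{{\mathscr Q}}
\newcommand\cT{{\mathscr T}}
\newcommand\cV{{\mathscr V}}
\newcommand\eps{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\sym{\operatorname{Sym}}
\newcommand\hilb{\operatorname{Hilb}}
\newcommand\ob{\operatorname{Ob}}
\newcommand\gr{\operatorname{Gr}}
\renewcommand\theenumi{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

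\begin{document}
\title[Canonical curves on a quadric]{Singularities of the space of canonical curves on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^{g-1}$ be a singular quadric of rank $r\ge 3$, with $g\ge5$. According to Boggi and Looijenga, the smooth canonical curves on $X$ form a local complete intersection of dimension $g^2-1$. We prove that the singular locus of this scheme has codimension exactly $r-3$, that the scheme is normal and irreducible for $r\ge5$, and that it has rational singularities for $r\ge6$. The last bound is sharp: for $r=5$ and $g\ge48$ there are non-rational singularities. We also show that a curve which avoids the singular locus of $X$ can be obstructed, which answers a question of these authors.
\end{abstract}

\maketitle

\section{Statement of the main result}
We work over $\CC$. By the Lefschetz principle, the results hold over every algebraically closed field of characteristic zero. Let $X\subset\PP^{g-1}$ be a quadric of rank $r\ge3$, and let $\hilb^\circ(X)$ be the open subscheme of $\hilb(X)$ which parameterizes smooth, canonically embedded curves of genus $g$. For $g=4$ this is an open subset of the linear system $|\cO_X(3)|$, so we assume that $g\ge5$.

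The main theorem of Boggi and Looijenga \cite{BL} states that $\hilb^\circ(X)$ is a local complete intersection of dimension $g^2-1$, and that it is smooth when $r=g$. They also show that it is singular at every curve which meets the singular locus of $X$. This leaves open whether it is reduced, normal or irreducible when $r<g$. It turns out that the answers are governed by the rank.

\begin{theorem}\label{main}
Let $g\ge5$ and let $X\subset\PP^{g-1}$ be a quadric of rank $r\ge3$. Then $\hilb^\circ(X)$ is a nonempty local complete intersection of pure dimension $g^2-1$, and:
\begin{enumerate}
\item when $r<g$, its singular locus has codimension exactly $r-3$, so that it is reduced if and only if $r\ge4$ and normal if and only if $r\ge5$;
\item when $r\ge5$, it is irreducible;
\item when $r\ge6$, it has rational singularities;
\item when $r=5$ and $g\ge48$, it does not have rational singularities.
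\end{enumerate}
\end{theorem}

The bound in (ii) is sharp as well (Remark \ref{reducible}). We do not know whether the singularities are rational for $r=5$ and $6\le g\le47$. The paper \cite{BL} ends by asking whether a curve that avoids the singular locus of $X$ is unobstructed in $X$. Corollary \ref{counter} shows that it need not be.

In \cite{BL} the dimension of $\hilb^\circ(X)$ is inferred from that of the total space of the family obtained by varying $X$. As the latter does not by itself bound the special fibers, we include an independent proof of the dimension statement.

Among earlier work, Kad{\i}k\"oyl\"u \cite{Ka} proved that the quadrics of given rank through a \emph{general} canonical curve form a variety of the expected dimension. The description of quadrics of rank $\le4$ by pencils goes back to Andreotti and Mayer \cite{AM}, and Farkas and Rim\'anyi \cite{FR} studied the divisor of curves on a quadric of rank $3$. Our rationality proof rests on Musta\c{t}\u{a}'s jet criterion \cite{Mu}. This was applied to Brill--Noether loci by Zhu \cite{Zhu}, whose method of counting jets we adapt, and to curves of large degree on smooth hypersurfaces by Glas and Hase-Liu \cite{GH}.

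\section{Proof of the theorem}
Let $\cM$ be the moduli space of nonhyperelliptic curves of genus $g$ with a level $3$ structure. It is smooth and irreducible of dimension $3g-3$. For $C\in\cM$ we write $K$ for the canonical bundle. By Noether's theorem, the multiplication map $m\colon\sym^2H^0(K)\to H^0(K^2)$ is onto.

Let $q$ be the nondegenerate quadratic form in $r$ variables which defines $X$, with bilinear form $\langle\ ,\ \rangle$, and put
\[
Z_r:=\{(C,\omega):\ \omega\in H^0(K)^r\text{ has independent components and }q(\omega)=0\text{ in }H^0(K^2)\}.
\]
This scheme is cut out by $3g-3$ equations in a smooth variety of dimension $3g-3+rg$. Consider the scheme of all ways to complete such an $\omega$ to a basis of $H^0(K)$. It maps smoothly onto $Z_r$, with irreducible fibers of dimension $g(g-r)$, and smoothly onto $\hilb^\circ(X)$, with fibers of dimension $1$. So it suffices to prove the theorem for $Z_r$, with $rg$ in place of $g^2-1$. The curve meets the singular locus of $X$ precisely when $\omega$ has a zero.

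The pairs $(C,[Q])$ with $0\ne Q\in\ker m$ form a projective bundle over $\cM$. Let $\cQ_r$ be the determinantal subscheme where $Q$ has rank $\le r$, and put $\cQ_r^\circ:=\cQ_r\smallsetminus\cQ_{r-1}$. Then $\cQ_2=\emptyset$, and every component of $\cQ_r$ has dimension at least
\[
e_r:=rg-\tbinom r2-1 .
\]
Reading $q(\omega)$ as an element $Q$ of $\sym^2H^0(K)$ makes $Z_r$ a principal bundle over $\cQ_r^\circ$ for the similitude group $\mathrm{GO}(r)$, which has dimension $\binom r2+1$. We write $V_Q\subset H^0(K)$ for the span of the components of $\omega$.

Let $\ob(Q)\subset H^1(\cT_C)=H^0(K^2)^*$ be the annihilator of the image of the differential of the equation $q(\omega)=0$, and let $o(Q)$ be its dimension. Then $Z_r$ has embedding dimension $rg+o(Q)$ at $(C,\omega)$. If we trivialize the source and target of $m$ locally on $\cM$, then
\begin{equation}\label{ob}
\ob(Q)=\{\xi:\ \xi\cdot V_Q=0\text{ in }H^1(\cO_C),\ \ \xi((\partial m)(Q))=0\text{ for all }\partial\in T_C\cM\}.
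\end{equation}

A first order deformation of $(C,\omega)$ is represented by a \v Cech cocycle of vector fields $(\xi_{kl})$ and local sections $\eta_k$ of $K^{\oplus r}$ with $\eta_k-\eta_l=d\,\iota_{\xi_{kl}}\omega$. The corresponding derivative of $q(\omega)$ is $2\langle\omega,\eta_k\rangle$. In particular, $o(Q)>0$ if $\omega$ has a zero.

The following description of the obstructions is a complex version of the description of Jacobi fields on periodic minimal surfaces (cf.\ \cite{AP,Ej}).

\begin{lemma}\label{jacobi}
Let $\cJ$ be the quotient of the analytic sheaf $\{u\in\cO_C^r:\langle\omega,du\rangle=0\}$ by its subsheaf $\{\iota_v\omega:v\in\cT_C\}$. Then $\ob(Q)$ is a quotient of $H^0(\cJ)/\CC^r$.
\end{lemma}
\begin{proof}
Take $q=\sum x_i^2$. Choose local coordinates $t$ on $\cM$ and a symplectic homology basis. Let $\tau(t)$ be the period matrix, let $a_i\in\CC^g$ be the vector of $A$-periods of $\omega_i$, and put $F(t,a)=\sum_i a_i^{\top}\tau(t)a_i$. By Rauch's variational formula, $d_tF$ is a nonzero constant multiple of $q(\omega)$. So $\xi\in\ob(Q)$ if and only if $F_{tt}\xi=0$ and $F_{at}\xi=0$. Since $F_a$ is twice the vector of $B$-periods, this identifies $\ob(Q)$ with the space of tangent vectors to $Z_r$ along which the de Rham class of $\omega$ is stationary.

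The derivative of this class is represented by the \v Cech--de Rham cocycle $(\iota_{\xi_{kl}}\omega,\eta_k)$. It vanishes exactly when there are local functions $u_k$ with $\eta_k=du_k$ and $u_k-u_l=\iota_{\xi_{kl}}\omega$. The systems $(u_k)$ of this kind with $\langle\omega,du_k\rangle=0$ represent the sections of $\cJ$, and the constants give the zero vector.
\end{proof}

\subsection*{Quadrics of rank three and four}
For line bundles $A,B$ on $C$, let
\[
\mu\colon H^0(A)\otimes H^0(B)\to H^0(J^1(A)\otimes B),\qquad x\otimes y\mapsto j^1(x)\otimes y,
\]
be the restriction to the first order neighborhood of the diagonal in $C\times C$. For $B=KA^{-1}$, the target is the cotangent space at $(C,A)$ of the universal Picard variety, which has dimension $4g-3$. A tangent vector along which $x$ extends is annihilated by all $\mu(x\otimes y)$, and the covectors pulled back from $\cM$ form the subspace $H^0(K^2)$ \cite[Ch.~XXI, \S5]{ACG}.

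\begin{lemma}\label{petri}
The map $\mu$ is finite on the cone of tensors of rank $\le2$. The pairs $(C,A)$ of a given degree with $h^0(A)=p\ge2$ and $h^1(A)=p'\ge2$ form a family of dimension at most $4g+1-2p-2p'$.
\end{lemma}
\begin{proof}
Suppose that $\mu(x_1\otimes y_1+x_2\otimes y_2)=0$ with $x_1,x_2$ independent. Locally this reads $x_1y_1+x_2y_2=x_1'y_1+x_2'y_2=0$. As the Wronskian of $x_1,x_2$ is nonzero, $y_1=y_2=0$. The kernel of $\mu$ also contains no tensor of rank one, so $\mu$ is finite on the cone. For $B=KA^{-1}$ the cone has dimension $2p+2p'-4$. This is then a lower bound for the rank of $\mu$, and the image of $\mu$ is conormal to the family in question.
\end{proof}

We shall twice use the following observation.
\begin{enumerate}
\item[$(*)$] For a line bundle $L$ on a fixed curve, the effective divisors $D$ with $h^0(L(-D))=h^0(L)-u>0$ form a family of dimension $\le u$.
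\end{enumerate}
Indeed, the subspace $H^0(L(-D))$ is already cut out by the part of $D$ supported on at most $u$ of its points, and $D$ is contained in the base divisor of that subspace.

\begin{lemma}\label{rank3}
We have $\dim\cQ_3\le e_3=3g-4$.
\end{lemma}
\begin{proof}
A point of $\cQ_3$ is given by a base point free pencil $\langle x_1,x_2\rangle\subset H^0(A)$ and a nonzero $s\in H^0(KA^{-2})$, with $V_Q=\langle sx_1^2,sx_1x_2,sx_2^2\rangle$. Let $Y$ be a component of $\cQ_3$, with image $Y_0$ in $\cM$. Up to sign, $\mu(x_1\otimes sx_2-x_2\otimes sx_1)$ is the nonzero quadratic differential $\varphi=s(x_1dx_2-x_2dx_1)$. Since the pencil deforms along $Y$, generic smoothness shows that $\varphi$ is conormal to $Y_0$ at a general point.

The pair $(C,[\varphi])$ determines $[Q]$ up to finitely many choices. Indeed, there are finitely many possibilities for $\operatorname{div}(s)\le\operatorname{div}(\varphi)$, and hence for $A$. Moreover, the Wronski map $\gr(2,H^0(A))\to|KA^2|$ is finite, being a morphism given by sections of the Pl\"ucker bundle. So $\dim Y$ is at most the dimension $3g-4$ of the projectivized conormal variety of $Y_0$.
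\end{proof}

\begin{lemma}\label{rank4}
If $Y\subset\cQ_4^\circ$ is irreducible, then $o(Q)\le2(e_4-\dim Y)$ at its general point.
\end{lemma}
\begin{proof}
Regard $\omega$ as a $2\times2$ matrix, with $q=\det$. Then $\omega=s\,xy^\top$, where the entries of the columns $x$ and $y$ span base point free pencils $V_A\subset H^0(A)$ and $V_B\subset H^0(B)$, and $s\in H^0(KA^{-1}B^{-1})$. Let $D=\operatorname{div}(s)$ and $\delta=\deg D$. Put
\[
E:=V_A\otimes H^0(B)+H^0(A)\otimes V_B,\qquad \bar o:=\dim(E\cap\ker\mu).
\]

We first show that $o(Q)\le\delta+\bar o$. Write $\bar x=(x_2,-x_1)^\top$ and $\bar y=(y_2,-y_1)^\top$. The equation $\langle\omega,du\rangle=0$ becomes $\bar x^\top(du)\bar y=0$. For $u\in H^0(\cJ)$, both $\bar x^\top u\in H^0(A)^2$ and $u\bar y\in H^0(B)^2$ are well defined. The tensor
\[
\theta(u)(z,z'):=(\bar x^\top u)(z)\,\bar y(z')-\bar x(z)^\top(u\bar y)(z')
\]
lies in $E$. Near the diagonal it equals $\bar x(z)^\top(u(z)-u(z'))\bar y(z')$, so it also lies in $\ker\mu$. If $\theta(u)=0$, then its two terms equal the same element $\bar x(z)^\top u_0\bar y(z')$ of $V_A\otimes V_B$, for some constant matrix $u_0$. In that case $u-u_0$ is locally a multiple of $xy^\top$, so it comes from a section of $\cT_C(D)/\cT_C$. These sections form a space of dimension $\delta$, and Lemma \ref{jacobi} gives the inequality.

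We now count parameters. After passing to a generically finite cover of $Y$, we may assume that the above data vary in a family with constant numerical invariants. By Riemann--Roch, the integers $h^0(B(D))-h^0(B)$ and $h^0(A(D))-h^0(A)$ add up to $\delta$. So we may assume that the first, which we call $u$, is at least $\delta/2$. Put $p=h^0(A)$ and $p'=h^0(B(D))=h^1(A)$. By Lemma \ref{petri}, $(C,A)$ depends on at most $4g+1-2p-2p'$ parameters. By $(*)$, the divisor $D$ depends on at most $u$ further parameters, and it determines $B$.

For general fixed $(C,A,D)$, the pair $(V_A,V_B)$ varies in a subvariety $Y'$ of $\gr(2,p)\times\gr(2,p'-u)$. The rank two tensors in $V_A\otimes V_B$, for $(V_A,V_B)\in Y'$, form a subvariety of the cone of Lemma \ref{petri} whose codimension is that of $Y'$. The restriction of $\mu$ to this subvariety has finite fibers, so it is an immersion at a general point. The tangent space of the cone at that point is $E$. Hence $Y'$ has codimension at least $\bar o$, and
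\[
\dim Y\le(4g+1-2p-2p')+u+(2p+2p'-2u-8-\bar o)=e_4-u-\bar o\le e_4-\tfrac12o(Q).\qedhere
\]
\end{proof}

\subsection*{Specializing to rank four}
Let $\Sigma_r\subset\PP(\sym^2\CC^g)$ be the variety of tensors of rank $\le r$. It is irreducible of dimension $e_r$, and $e_r-e_{r-j}=j(g-r)+\binom{j+1}2$. A theorem of Graham \cite[Thm.~1.1]{Gr} says that every closed subvariety of $\Sigma_r$ of dimension $>g-r$ meets $\Sigma_{r-1}$.

\begin{lemma}\label{graham}
For $r\ge4$, every closed subvariety $Y\subset\Sigma_r$ of dimension $\ge e_r-e_4$ meets $\Sigma_4$.
\end{lemma}
\begin{proof}
We use induction on $r$. We may assume that $r\ge5$, and that $Y$ is irreducible and not contained in $\Sigma_{r-1}$. Let $\wt Y$ be the closure of the set of pairs $([Q],V_Q)$, with $[Q]\in Y$ general, in $Y\times\gr(r,g)$. By Graham's theorem, the discriminant of $Q\in\sym^2V$ vanishes on a nonempty divisor of $\wt Y$. Let $r-j$ be the generic rank of $Q$ on a component of this divisor. The image of that component in $\Sigma_{r-j}$ has dimension at least $\dim Y-1-j(g-r)\ge e_{r-j}-e_4$. Either $r-j\le4$, or the induction hypothesis applies.
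\end{proof}

\begin{lemma}\label{higher}
Let $r\ge4$ and let $Y\subset\cQ_r^\circ$ be irreducible of dimension $e_r-c$, where $c\le r-4$. Then $c\ge0$, and $o(Q)=0$ at the general point of $Y$.
\end{lemma}
\begin{proof}
For $r=4$ this follows from Lemma \ref{rank4}, so let $r\ge5$. Let $\wt Y$ be the closure of $\{(C,[Q],V_Q):(C,[Q])\in Y\}$ in the space of triples $(C,[Q],V)$, where $V\subset H^0(K)$ has dimension $r$ and $Q\in\sym^2V$. The closure of $Y$ in $\cQ_r$ is proper over $\cM$, and its nonempty fibers have dimension at least
\[
e_r-c-(3g-3)=e_r-e_4+(g-4-c)\ge e_r-e_4.
\]
By Lemma \ref{graham}, the locus in $\wt Y$ where $Q$ has rank $\le4$ is nonempty. It is a degeneracy locus of a symmetric $r\times r$ matrix, so a component $Y_1$ of it satisfies
\[
\dim Y_1\ge e_r-c-\tbinom{r-3}2=e_4+(r-4)(g-r)-c.
\]
By Lemma \ref{rank3}, the triples with $Q$ of rank $3$ form a set of dimension at most
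\[
e_3+(r-3)(g-r)=e_4+(r-4)(g-r)-(r-3).
\]
So $Q$ has rank $4$ at the general point of $Y_1$. Let $e_4-j$ be the dimension of the image of $Y_1$ in $\cQ_4$. By Lemma \ref{rank4}, we have $j\ge0$, and $o(Q)\le2j$ at a general point of this image. The fiber of $Y_1$ over such a point has codimension at most $c-j$ in $G:=\gr(r-4,H^0(K)/V_Q)$. In particular $c\ge j\ge0$.

Suppose that $o>0$ on $Y$. By \eqref{ob}, the existence of a nonzero $\xi\in\ob(Q)$ with $\xi\cdot V=0$ is a closed condition on triples. It therefore holds on $Y_1$. By Noether's theorem we may regard $\ob(Q)$ as a space of symmetric forms on $H^0(K)/V_Q$. The subspaces $V$ killed by a given form of rank $k$ have codimension $k(r-4)$ in $G$, if there are any. The forms of rank $\ge2$ therefore account for a subset of $G$ of codimension at least
\[
2(r-4)-(2j-1)>c-j.
\]
Next consider an irreducible family of dimension $d$ of points of $\PP(\ob(Q))$ of rank one. It lies on a quadratic Veronese variety, so it spans a vector space of dimension at least $\binom{d+2}2\ge2d+1$. Hence $d\le j-1$, and these forms account for a subset of codimension at least $(r-4)-(j-1)>c-j$. This contradicts the bound on the fiber of $Y_1$.
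\end{proof}

\begin{corollary}[=First assertion and Part (i) of Theorem \ref{main}]\label{cor:dim}
The scheme $Z_r$ is a nonempty local complete intersection of pure dimension $rg$. It is smooth if $r=g$. If $r<g$, its singular locus has codimension $r-3$.
\end{corollary}
\begin{proof}
Lemmas \ref{rank3} and \ref{higher} give $\dim\cQ_r^\circ\le e_r$. So $Z_r$ is a local complete intersection of pure dimension $rg$, and it is singular exactly where $o>0$. By Lemma \ref{higher}, this happens in codimension $\ge r-3$. By \eqref{ob}, it never happens when $r=g$.

A trigonal curve with pencil $A$ has $h^0(KA^{-2})\ge g-4>0$ and $\deg(KA^{-2})>0$. It therefore lies on a quadric $Q$ of rank $3$ for which $V_Q$ has a base point. Thus $\cQ_r\neq\emptyset$, and since $e_{r-1}<e_r$, also $\cQ_r^\circ\neq\emptyset$.

Let $r<g$. Consider the triples $(C,p,[Q])$, where $p\in C$ and $Q\in\sym^2H^0(K(-p))$ has rank $\le r$. They form an irreducible variety of dimension $3g-2+e_r-r$. The condition $m(Q)=0$ amounts to $h^0(K^2(-2p))=3g-5$ equations, and we have just seen that it has a solution. The solutions therefore give a subset of $\cQ_r$ of dimension at least $e_r-r+3$, on which $o>0$. Its part of rank $\rho<r$ has dimension at most $e_\rho-\rho+3<e_r-r+3$, by the bound already proved. So the singular locus of $\cQ_r^\circ$ has codimension exactly $r-3$.

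The assertions in (i) on reducedness and normality now follow from Serre's criteria.
\end{proof}

\begin{corollary}[=Part (ii) of Theorem \ref{main}]\label{cor:irr}
For $r\ge5$, the schemes $\cQ_r$ and $Z_r$ are normal and irreducible.
\end{corollary}
\begin{proof}
The scheme $\cQ_g$ is a projective bundle over $\cM$. For $r<g$, the scheme $\cQ_r$ is a symmetric determinantal locus of the expected codimension in $\cQ_g$, hence Cohen--Macaulay. Its open part $\cQ_r^\circ$ is normal, and the complement has codimension $g-r+1\ge2$. So $\cQ_r$ is normal.

The fibers of the proper map $\cQ_r\to\cM$ are linear sections of $\Sigma_r$ of codimension $3g-3<\dim\Sigma_r$. Such sections are nonempty and connected \cite[Thm.~3.3.3]{La}. Thus $\cQ_r$ is connected, and hence irreducible.

For odd $r$, the group $\mathrm{GO}(r)$ is connected and we are done. For even $r$ it has two components, and the associated double cover of $\cQ_r^\circ$ is given by a square root of the discriminant of $Q\in\sym^2V_Q$. We must show that this cover is connected. Choose a point of $\cQ^\circ_{r-1}$ with $o=0$. By the implicit function theorem, it is the origin of an arc in $\cQ_r$ of the form
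\[
Q_t=\omega_1(t)^2+\dots+\omega_{r-1}(t)^2+t\,\omega_r(t)^2,
\]
with the $\omega_i(t)$ independent. The discriminant is $t$, so a loop around $t=0$ exchanges the two sheets.
\end{proof}

\begin{remark}\label{reducible}
For $r=4$, the scheme $\hilb^\circ(X)$ is reducible. On its open subset of curves that avoid the singular locus of $X$, the degree of the pencil cut out by a given ruling is locally constant. A trigonal pencil $A$, together with a general pencil in $|KA^{-1}|$, shows that this degree takes both of the values $3$ and $2g-5$.
\end{remark}

\subsection*{Nets of differentials}
We now assume that $g\ge6$. An $m$-\emph{jet} is a point with values in $\CC[\eps]/(\eps^{m+1})$. We use the criterion of Musta\c{t}\u{a} \cite[Thm.~0.1 and Prop.~1.4]{Mu} in the following form.
\begin{enumerate}
\item[$(**)$] A local complete intersection of pure dimension $n$ has rational singularities if and only if, for every $m\ge1$, its $m$-jets with singular origin form a set of dimension $<(m+1)n$.
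\end{enumerate}
Integrality need not be assumed here, since the condition for $m=1$ forces the singular locus to have codimension $\ge2$, and hence implies normality.

Let $N$ be the smooth variety, of dimension $6g-3$, of pairs $(C,\alpha)$, where $\alpha\in H^0(K)^3$ has independent components. We call $\alpha$ a \emph{net}. The kernel of
\[
m_\alpha\colon H^0(K)^3\to H^0(K^2),\qquad\beta\mapsto\alpha\cdot\beta=\textstyle\sum_i\alpha_i\beta_i,
\]
contains the three-dimensional space of Koszul relations. Dividing by these, we get a map between vector bundles of rank $3g-3$ on $N$. Let $\Theta\subset N$ be the zero scheme of its determinant, and let $c(\alpha)$ be its corank. Our goal is to show that the pair $(N,\Theta)$ is purely log terminal (plt).

\begin{lemma}\label{corank}
The scheme $\Theta$ is a divisor. For $c\ge2$, the nets of corank $c$ have codimension $>c$ in $N$.
\end{lemma}
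\begin{proof}
Let $Z'$ be the set of triples $(C,\alpha,\beta)$, where $\alpha$ is a net and $\beta\in\ker m_\alpha$ is not a Koszul relation. Its open part where the six forms are independent is $Z_6$, which is irreducible of dimension $6g$.

Suppose that the six forms span a space of dimension $n\le5$. The tensor $\sum\alpha_i\beta_i\in\sym^2H^0(K)$ is nonzero, because $\beta$ is not Koszul, so it has some rank $\rho\ge3$. The linear relations among the six forms depend on at most $n(6-n)$ parameters. For fixed relations, Corollary \ref{cor:dim} leaves at most $\rho g+(n-\rho)g=ng$ parameters. As $n(6-n)+ng<6g$, it follows that $Z'$ has dimension $6g$ and has just one component of that dimension.

The fiber of $Z'$ over a net of corank $c\ge1$ has dimension $3+c$. So $\Theta\ne N$. Also $\Theta\neq\emptyset$, since it contains the nets with a base point. For dimension reasons, the generic corank on a component of $\Theta$ is $1$, and the component of $Z'$ of dimension $6g$ lies over it. Thus for $c\ge2$, the part of $Z'$ over the nets of corank $c$ has dimension $<6g$, which is the claim.
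\end{proof}

Let $S$ be a vector bundle of rank two on $C$, with an isomorphism $\det S\cong K$. We say that three sections $s_1,s_2,s_3$ of $S$ form a \emph{good triple} if
\[
\alpha=(s_2\wedge s_3,\ s_3\wedge s_1,\ s_1\wedge s_2)
\]
is a net. Let $\wt N$ be the moduli space of tuples $(C,S,s_1,s_2,s_3)$ with a good triple, and let $\pi\colon\wt N\to N$ be the obvious map. A point of $\wt N$ over $\alpha$ is the same as a rank two subsheaf $S^*\subset\cO_C^3$ whose determinant $\wedge^2S^*\to\wedge^2\cO_C^3\cong\cO_C^3$ has the same image as $\alpha\colon\cT_C\to\cO_C^3$. So $\wt N$ is a closed subscheme of a relative Quot scheme, and $\pi$ is projective. Over the base point free nets, $\pi$ is an isomorphism, with $S=\cO_C^3/\cT_C$.

In general, let $D$ be the base divisor of $\alpha$, of degree $\delta$, and let $S'\subset S$ be the subsheaf generated by the $s_i$. Then $S'^*=\ker(\alpha\colon\cO_C^3\to K)$ and $\det S'=K(-D)$. The fiber of $\pi$ consists of the subsheaves of $S'^*$ whose colength at each point is the multiplicity of $D$. The quotients of length $\ell$ of a rank two bundle at a given point depend on $\ell$ parameters, and $\ker m_\alpha=H^0(S'^*\otimes K)$. Therefore
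\begin{equation}\label{fiber}
\dim\pi^{-1}(\alpha)\le\delta,\qquad c(\alpha)=h^1(S')-3=h^0(S')+\delta-3.
\end{equation}

The pairs $(C,S)$ form a smooth stack of dimension $6g-6$. Let $U$ be a smooth chart of it, of dimension $6g-6+d$. We recall the description of Mukai \cite{Muk}. For a sufficiently positive divisor $E$, the space $H^0(S)$ is the intersection of the Lagrangian subspaces $H^0(S(E))$ and $H^0(S/S(-E))$ of $H^0(S(E)/S(-E))$, the symplectic form being the sum of the residues of $s\wedge s'$. After shrinking $U$, we can write one of these as a graph over the other. This gives a \emph{symmetric} matrix $b$ of functions on $U$, of some size $n$, whose kernel and cokernel are $H^0(S)$ and $H^1(S)$ after every base change.

\begin{lemma}\label{petri2}
Let $x\in U$ correspond to $(C,S)$, and let $W\subset H^0(S)$ be a subspace of dimension $w$ containing a good triple. Then the map $T_xU\to\sym^2W^*$, $y\mapsto db(y)|_W$, has rank at least $4w-6$.
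\end{lemma}
\begin{proof}
Let $\cA$ be the sheaf of first order differential operators on $S$ with scalar symbol, modulo $\cO_C$. The Kodaira--Spencer map $T_xU\to H^1(\cA)$ is onto. Represent the image of $y$ by a cocycle of operators $P_{kl}$, each of which induces on $\det S=K$ the Lie derivative along its symbol. Up to sign, $db(y)(s,s')$ is the obstruction to extending $s$, paired with $s'$. This is the class of $s'\wedge P_{kl}s$ in $H^1(K)$. Since $s'\wedge P_{kl}s-s\wedge P_{kl}s'$ is the Lie derivative of a $1$-form, hence exact, we may symmetrize. So, up to a constant, the transpose of our map is
\[
\sym^2W\to H^0(\cA^*\otimes K),\qquad ss'\mapsto(P\mapsto s'\wedge Ps+s\wedge Ps'),
\]
followed by an injection. In a local coordinate $z$ and any meromorphic frame of $S$, this has the same rank as
\[
\psi\colon ss'\mapsto(ss',\ s\wedge\partial_zs'+s'\wedge\partial_zs),
\]
where the first entry is a local section of $\sym^2S$.

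For a general point $p\in C$, let $L_j\subset S_p$ be the space of coefficients of $z^j$ of the sections in $W(-jp)$. Then $L_0=S_p$. Also $L_j\subset L_{j-1}$: extend a section in $W(-jp)$ to a family of such sections for varying $p$, and differentiate with respect to $p$. As $w\ge3$, we have $L_1\neq0$.

Suppose first that $L_1=S_p$. Rescaling $z$ degenerates $W$ to a space spanned by $z^ie_1$ $(0\le i\le a)$ and $z^je_2$ $(0\le j\le a')$, where $a,a'\ge1$ and $a+a'+2=w$. The rank of $\psi$ can only drop in the limit. The products involving only $e_1$, or only $e_2$, contribute $2a+1$ and $2a'+1$ to this rank. The mixed products map to $(z^{i+j}e_1e_2,\ (j-i)z^{i+j-1}e_1\wedge e_2)$. They contribute $2$ for each value of $i+j$, except for the two extreme values, which contribute $1$. The total is $4(a+a')+2=4w-6$.

Suppose now that $L_1$ is a line. Choose a meromorphic frame whose second vector spans $L_1$ at every general point, and write the sections in $W$ as $(u,u_2)$. The derivative $u'$ vanishes at a general point whenever $u$ and $u_2$ do. Hence $u'=\lambda u+\kappa u_2$, for meromorphic functions $\lambda,\kappa$ independent of the section. If $\kappa=0$, then all the functions $u$ are proportional, and a hyperplane of $W$ lies in a line subbundle. This is impossible since $W$ contains a good triple. So after a change of frame, the sections have the form $(u,u')$, and $(uv,u'v')$ is among the components of $\psi$. At a general point, the space of functions $u$ degenerates to $\langle1,z,\dots,z^{w-1}\rangle$, and $z^i\cdot z^j$ maps to $(z^{i+j},\ ijz^{i+j-2})$. This contributes $2$ for each value $2\le i+j\le2w-4$, and $1$ for each of the four remaining values. The total is again $4w-6$.
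\end{proof}

Let $\wt\Theta\subset\wt N$ be the locus where $h^0(S)\ge4$, with the scheme structure given by the Fitting ideal $\mathrm{Fitt}_3$ of the sheaf with fibers $H^1(S)$. For a base point free net, $H^1(S)$ is the cokernel of the transpose $H^1(\cT_C)\to H^1(\cO_C)^3$ of $m_\alpha$, and this holds in families. So $\wt\Theta$ and $\Theta$ agree as schemes over the base point free nets.

\begin{lemma}\label{jets}
The scheme $\wt N$ is a local complete intersection of pure dimension $6g-3$ and is smooth outside $\wt\Theta$. The subscheme $\wt\Theta$ is a Cartier divisor. Both $\wt N$ and $\wt\Theta$ have rational singularities.
\end{lemma}
\begin{proof}
We may work with the pullback $\wt N_U$ to the chart $U$, which is smooth over $\wt N$ of relative dimension $d$. It is defined by the equations $bs_i=0$ in an open subset of $U\times(\CC^n)^3$ on which the $s_i$ are independent. The three identities $s_i^\top bs_j=s_j^\top bs_i$ reduce this locally to $3n-3$ equations. So every component has dimension at least $e:=\dim U+3$. The ideal of $\wt\Theta$ is generated by the determinant of the form $\bar b$ which $b$ induces on $\CC^n/\langle s_1,s_2,s_3\rangle$.

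Near a point with $h^0(S)=h$, we may take $n=h$. For $h=3$ or $4$, Lemma \ref{petri2} then says that $b$ is a submersion to the space of symmetric matrices. Hence $\wt N$ is smooth where $h=3$, and $\wt\Theta$ is smooth where $h=4$.

Consider an $m$-jet $x$ of $U$ which comes from $\wt N_U$. For $1\le j\le m+1$, let $W_j\subset\ker b(x(0))$ be the space of sections that extend modulo $\eps^j$, and let $w_j$ be its dimension. Every $W_j$ contains a good triple. Diagonalizing $b(x)$ shows that its kernel has dimension $\sum_jw_j$.

We bound the dimension of the set of such $x$ with given $w_1,\dots,w_{m+1}$, one order at a time. By Lemma \ref{petri2}, $x(0)$ lies in a locus of codimension $\ge4w_1-6$ in $U$. If $x$ is given modulo $\eps^{j-1}$, with $j\ge2$, its lifts modulo $\eps^j$ form an affine space over $T_{x(0)}U$. The space $W_j$ is the radical of a symmetric form on $W_{j-1}$ which depends affinely on the lift, with linear part $y\mapsto db(y)|_{W_{j-1}}$. A tangent vector $y$ to the locus where this form has corank $w_j$ satisfies $db(y)|_{W_j}=0$. By Lemma \ref{petri2}, the lifts under consideration thus have codimension $\ge4w_j-6$. Adding the choice of $s_1,s_2,s_3$, we find that the $m$-jets of $\wt N_U$ of this type form a set of dimension at most
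\begin{equation}\label{count}
\sum_j(\dim U-4w_j+6)+3\sum_jw_j=(m+1)e-\sum_j(w_j-3).
\end{equation}

We claim that this bound is strict if $h:=w_1\ge5$. Let $U'\subset U$ be an irreducible locus on which $H^0(S)$ has dimension $h$ and contains a good triple. Three general sections generate the same subsheaf $S'$ as all of $H^0(S)$, so $h^0(S')=h$. By \eqref{fiber}, the resulting nets have corank $h+\delta-3\ge2$ and form a set of dimension at least $\dim U'+3h-d-\delta$. Lemma \ref{corank} gives
\[
\dim U'+3h-d-\delta\le6g-3-(h+\delta-2).
\]
So $U'$ has codimension $\ge4h-5$ in $U$, which proves the claim.

For $m=0$, the bound \eqref{count} shows that $\wt N_U$ is a local complete intersection of pure dimension $e$, in which $\wt\Theta$ is nowhere dense. For arbitrary $m$, it shows that the jets with $w_1\ge4$ have dimension $<(m+1)e$. A jet lies in $\wt\Theta$ when $\det\bar b\equiv0$ modulo $\eps^{m+1}$, that is, when $\sum_j(w_j-3)\ge m+1$. So the jets of $\wt\Theta$ with $w_1\ge5$ have dimension $<(m+1)(e-1)$. Now apply $(**)$ to both schemes.
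\end{proof}

\begin{lemma}\label{plt}
The pair $(N,\Theta)$ is plt.
\end{lemma}
\begin{proof}
The divisor $\wt\Theta$ is Gorenstein with rational singularities, so its singularities are canonical. By inversion of adjunction \cite[Thm.~5.50]{KM}, the pair $(\wt N,\wt\Theta)$ is plt. It remains to compare the two pairs.

Fix $C$, and consider the nets whose base divisor $D$ has degree $\delta\ge1$ and imposes $u$ conditions on $H^0(K)$. By $(*)$, they have codimension $\ge3u-u=2u$. By \eqref{fiber}, their preimage under $\pi$ has dimension at most $3g-(2u-\delta)$. Riemann--Roch gives
\[
2u-\delta=\delta-2(h^0(D)-1).
\]
This equals $\delta$ if $h^0(D)=1$. Otherwise it is at least the Clifford index of $C$, which is positive on $\cM$ and is $\ge2$ for general $C$. So the locus $\delta\ge1$ has codimension $\ge1$ in $\wt N$, and the locus $\delta\ge2$ has codimension $\ge2$. Hence $\pi$ is birational. Moreover, every exceptional divisor of $\pi$ dominates the locus $\Gamma\subset N$ of nets with a base point, which is irreducible of codimension two.

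We show that $\Theta$ is smooth at a general point $\alpha$ of $\Gamma$. There $c(\alpha)=1$ by Lemma \ref{corank}. So by \eqref{fiber}, $D$ is a single point $p$ and $h^0(S')=3$. The cokernel of $m_\alpha$ is given by evaluation at $p$. Its kernel $H^0(S'^*\otimes K)=H^0(S'(p))$ has dimension $4>h^0(S')$, and therefore contains an element $\beta$ with $\beta(p)\ne0$. The derivative of the equation of $\Theta$ in a direction $\dot\alpha\in H^0(K)^3$ is a nonzero multiple of $(\dot\alpha\cdot\beta)(p)$, so it is not identically zero.

It follows that the exceptional divisors of $\pi$ have discrepancy $\ge0$ with respect to $(N,\Theta)$. If we write $\pi^*(K_N+\Theta)=K_{\wt N}+\Delta$, then $\Delta$ has nonpositive coefficients along these divisors and agrees with $\wt\Theta$ elsewhere. Thus $\Theta$ is reduced and $\Delta\le\wt\Theta$. Every divisor which is exceptional over $N$ therefore has discrepancy $>-1$.
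\end{proof}

\begin{corollary}[=Part (iii) of Theorem \ref{main}]
For $r\ge6$, the scheme $Z_r$ has rational singularities.
\end{corollary}
\begin{proof}
We first translate Lemma \ref{plt} into a statement about arcs. Choose a log resolution of $(N,\Theta)$ on which the preimage of $\Theta_{\mathrm{sing}}$ is a divisor. Let $\sum a_iE_i$ be the pullback of $\Theta$ and let $\sum k_iE_i$ be the relative canonical divisor. By \cite[Thm.~2.1]{ELM}, the arcs whose lifts have contact orders $\nu_i$ with the $E_i$ have codimension $\sum\nu_i(k_i+1)$, and they have order $\sum\nu_ia_i$ along $\Theta$. Lemma \ref{plt} says that $k_i+1\ge a_i$, with strict inequality if $E_i$ is exceptional. So the arcs of order $\ge c$ along $\Theta$ have codimension $\ge c$, and those among them with origin in $\Theta_{\mathrm{sing}}$ have codimension $>c$.

Write $\omega=(\alpha,\beta,\gamma)$ and $q(\omega)=\alpha\cdot\beta+q'(\gamma)$, where $\gamma$ has $r-6$ components. An $m$-jet of $Z_r$ consists of an $m$-jet $\alpha$ of $N$, a jet $\gamma$, and a solution $\beta$ of the linear system $m_\alpha(\beta)=-q'(\gamma)$. Suppose that the cokernel of $m_\alpha$ over $\CC[\eps]/(\eps^{m+1})$ has length $c$. Then the space of solutions is empty or has dimension $3(m+1)+c$. Every arc extending $\alpha$ has order $\ge c$ along $\Theta$, so these $\alpha$ have codimension $\ge c$. The jets of $Z_r$ of this kind therefore have dimension at most
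\[
\big((m+1)(6g-3)-c\big)+(m+1)(r-6)g+\big(3(m+1)+c\big)=(m+1)rg .
\]

By $(**)$, it remains to make this inequality strict for the jets with singular origin. For such jets $\alpha(0)\in\Theta$, since otherwise $m_{\alpha(0)}$ is onto and the origin is a smooth point.

If $r\ge7$, then $q'(\gamma(0))$ must lie in the image of $m_{\alpha(0)}$, a proper subspace of $H^0(K^2)$. This is a nontrivial condition on $\gamma(0)$, because the squares span $H^0(K^2)$. So the inequality is strict.

If $r=6$, it suffices to show that $\alpha(0)\in\Theta_{\mathrm{sing}}$. At a smooth point of $\Theta$ the corank is $1$, and after eliminating variables the equations of $Z_6$ reduce to $fy=0$. Here $f$ is an equation of $\Theta$, and $y$ is the coordinate of $\beta$ along the kernel modulo the Koszul relations. As the components of $\omega$ are independent, $y\ne0$. So $Z_6$ is smooth at such a point.
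\end{proof}

\subsection*{Trigonal curves on a quadric of rank five}
Take $q=x_0x_4-4x_1x_3+3x_2^2$ and $\nu(t)=(1,t,t^2,t^3,t^4)$, so that $\langle\nu(s),\nu(t)\rangle=\frac12(s-t)^4$. For $0\le k\le3$, let $\cV_k\subset\cO_{\PP^1}^5$ be the osculating subbundle spanned by $\nu,\nu',\dots,\nu^{(k)}$. Then
\[
\cV_k\cong\cO(k-4)^{k+1},\qquad\cO^5/\cV_k\cong\cO(k+1)^{4-k},\qquad\langle\cV_i,\cV_j\rangle=0\ \text{ for }i+j\le3.
\]
Let $f\colon C\to\PP^1$ be a trigonal curve and put $A=f^*\cO(1)$. We have
\begin{equation}\label{chi}
\chi(K\otimes f^*\cV_k)=(k+1)(g-13+3k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Only part (iv) is left. Let $\mathscr C$ be an arbitrary deformation of $C$ over $\CC[\eps]/(\eps^4)$, with relative canonical bundle $K_{\mathscr C}$. Locally on $\mathscr C$ the map $f$ has a lift $\tilde f$, and we put
\[
\cF:=\sum_{k=0}^3\eps^k\,K_{\mathscr C}\otimes\tilde f^*\cV_k\ \subset\ K_{\mathscr C}^{\oplus5}.
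\]
By Taylor's formula, $\cF$ does not change if we replace $\tilde f$ by $\tilde f+\eps h$. So it is globally defined. The orthogonality relations show that $q$ vanishes identically on $\cF$.

The graded pieces of $\cF$ for the $\eps$-adic filtration of $K_{\mathscr C}^{\oplus5}$ are the bundles $K\otimes f^*\cV_k$. By \eqref{chi}, $\chi(\cF)=10g-70$. The graded pieces of $K_{\mathscr C}^{\oplus5}/\cF$ are sums of the bundles $KA^{k+1}$, which have no $H^1$. Hence $h^1(\cF)\ge h^1(K_{\mathscr C}^{\oplus5})=20$, and $h^0(\cF)\ge10g-50$.

The sections of $\cF$ that vanish modulo $\eps$ form a space of dimension at most $(2+3+4)h^0(KA^{-1})=9g-18$, which is less than $10g-50$ for $g\ge48$. So a general section reduces modulo $\eps$ to $s\,\nu(f)$, with $0\ne s\in H^0(KA^{-4})$. The components of $s\,\nu(f)$ are independent and have common zeros. The section is therefore a $3$-jet of $Z_5$ with singular origin.

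The trigonal curve depends on $2g+1$ parameters and the deformation $\mathscr C$ on $3(3g-3)$ parameters. We can also apply an element of $\mathrm{SO}(5)$, which gives $10$ more, since that element is recovered from the map $C\to\PP^4$ defined by the origin of the jet. Altogether we obtain a family of $3$-jets with singular origin of dimension at least
\[
(2g+1)+(9g-9)+10+(10g-50)=21g-48.
\]
For $g\ge48$ this is at least $20g=4\dim Z_5$. By $(**)$, the scheme $Z_5$ does not have rational singularities.
\end{proof}

The same bundles answer the question at the end of \cite{BL}.

\begin{corollary}\label{counter}
Let $g\ge25$ and let $X\subset\PP^{g-1}$ be a quadric of rank $5$. Every trigonal curve of genus $g$ has a canonical embedding in $X$ which avoids the singular locus of $X$, and at which $\hilb^\circ(X)$ has embedding dimension at least $(g^2-1)+(g-24)$. In particular, its deformations in $X$ are obstructed.
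\end{corollary}
\begin{proof}
By Maroni's theorem \cite{Ma}, $f_*K\cong\cO(a)\oplus\cO(a')\oplus\cO(-2)$ with $a,a'\ge(g-4)/3\ge7$. So $KA^{-3}$ and $KA^{-4}$ are generated by their sections. A general section $\omega$ of $K\otimes f^*\cV_1\cong(KA^{-3})^{\oplus2}$ has no zero and satisfies $q(\omega)=0$. Its components are independent, because this is so for the sections $s\,\nu(f)$. Thus $(C,\omega)\in Z_5$, and the corresponding curve avoids the singular locus of $X$.

For every local vector field $v$, the form $d\,\iota_v\omega$ is a section of $K\otimes f^*\cV_2$, and this bundle is orthogonal to $\omega$. So all first order deformations $(\xi_{kl},\eta_k)$ with $\eta_k$ in $K\otimes f^*\cV_2$ are tangent to $Z_5$. A class $\xi$ occurs in this way if it lies in the kernel of the map $H^1(\cT_C)\to H^1(K\otimes f^*\cV_2)$, and then $(\eta_k)$ can be changed by any global section. By \eqref{chi}, these tangent vectors form a space of dimension at least $(3g-3)+3(g-7)=5g+(g-24)$. Since $\dim Z_5=5g$, the corollary follows.
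\end{proof}

We have not tried to optimize the bounds $48$ and $25$.

\begin{question}
Let $X\subset\PP^{g-1}$ be a quadric of rank $5$. For which $g$ with $6\le g\le47$ does $\hilb^\circ(X)$ have rational singularities?
\end{question}

\end{document}
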